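\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{\varepsilon}
\newcommand{\rr}[1]{\vec{r}({#1})}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Spanning acyclic subgraphs of oriented graphs]{Spanning acyclic subgraphs of oriented graphs with large minimum total degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the minimum total degree threshold for a large $n$-vertex oriented graph to contain an acyclic orientation of the $k$th power of a Hamilton cycle is $(1-2^{-k+o(k)})n$. This follows from a bandwidth theorem for oriented graphs whose degree condition has the optimal exponent. The main step is to show that the transitive $k$-vertex subtournaments of any tournament on at least $2^{k+o(k)}$ vertices have a connected component with a member inside every set of $2^{k+o(k)}$ vertices.
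\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph} is an orientation of a simple graph. Its \emph{minimum total degree} $\delta(G)$ is the minimum degree of the underlying graph, and its \emph{minimum semidegree} $\delta^0(G)$ is the least of all its indegrees and outdegrees. The \emph{$k$th power} of a path or cycle is obtained by joining all pairs of vertices at distance at most $k$.

Three theorems describe the spanning subgraphs of a large $n$-vertex graph with minimum degree at least $(1-1/k+o(1))n$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, it has a perfect $K_k$-tiling if $k$ divides $n$. By the proof of the P\'osa--Seymour conjecture due to Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, it contains the $(k-1)$th power of a Hamilton cycle. By the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}, it contains every $k$-colourable $n$-vertex graph of bounded degree and sublinear bandwidth.

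In oriented graphs a total degree condition can only force acyclic subgraphs, because the host may be a transitive tournament. The analog of $K_k$ is therefore the transitive tournament $\vec T_k$. Yuster~\cite{Yus} began the study of $\vec T_k$-tilings under such a condition. DeBiasio, Lo, Molla and Treglown~\cite{DLMT} found the asymptotic threshold for $k=4$, and proved that $\delta(G)\ge(1-2^{-(k+\log k)}+o(1))n$ forces a perfect $\vec T_k$-tiling in general.\footnote{We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.} More precisely, their results show that the proportion of non-neighbours that can be tolerated is $1/\rr k$ up to a factor $O(k)$, where $\rr k$ is the least order of a tournament that must contain $\vec T_k$. The bounds $2^{(1/2+o(1))k}\le \rr k\le 2^{k-1}$ of Erd\H{o}s and Moser~\cite{EM} leave the exponent of the tiling threshold undetermined.

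The gap has been wider for powers of cycles. DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{DHLMPT} proved that $\delta^0(G)\ge(1/2-10^{-6000k})n$ forces the $k$th power of a directed Hamilton cycle, and that $10^{-6000k}$ cannot be replaced by $4\cdot2^{-k/5}$.

Our first result is an analog of the P\'osa--Seymour conjecture for the total degree. Here the exponent can be found without any further knowledge of $\rr k$.

\begin{theorem}\label{thm:cycle}
For every $\ep>0$ there exists $k_0$ such that the following holds for every $k\ge k_0$ and all sufficiently large $n$. If $G$ is an oriented graph on $n$ vertices and
\[
\delta(G)\ge\big(1-2^{-(1+\ep)k}\big)n,
\]
then $G$ contains an acyclic orientation of the $k$th power of a Hamilton cycle. Furthermore, there is an oriented graph $G$ on $n$ vertices with $\delta(G)\ge2\delta^0(G)\ge(1-2^{-(1-\ep)k})n$ that contains no acyclic orientation of the $k$th power of a Hamilton path.
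\end{theorem}

Thus the semidegree threshold for the same property is $(1/2-2^{-k+o(k)})n$.

The first part of Theorem~\ref{thm:cycle} is a special case of a bandwidth theorem, in which the orientation is prescribed. The \emph{height} of an acyclic oriented graph $H$ is the largest number of vertices on a directed path. It is at most $k$ exactly when $H$ has a homomorphism to $\vec T_k$, so it takes the place of the chromatic number. We call $H$ \emph{$\beta$-separable} if one can delete at most $\beta|H|$ vertices so that each component of the remaining underlying graph has at most $\beta|H|$ vertices. Graphs of sublinear bandwidth are $o(1)$-separable.

\begin{theorem}\label{thm:band}
For every $\ep>0$ there exists $k_0$ such that for all $k\ge k_0$, $\Delta\in\mathbb N$ and $\gamma\in(0,1]$ there exist $\beta>0$ and $n_0$ for which the following holds. Let $H$ be a $\beta$-separable acyclic oriented graph on $n\ge n_0$ vertices with height at most $k$, maximum total degree at most $\Delta$, at least $\gamma n$ sources and at least $\gamma n$ sinks. If $G$ is an oriented graph on $n$ vertices and
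\[
\delta(G)\ge\big(1-\gamma\,2^{-(1+\ep)k}\big)n,
\]
then $G$ contains $H$.
\end{theorem}

The degree condition does not depend on $\Delta$. It must depend on $\gamma$ (Example~\ref{ex:sources}), and $1+\ep$ cannot be replaced by $1-\ep$ (Example~\ref{ex:random}). A perfect $\vec T_k$-tiling has $\gamma=1/k$. So, up to the $o(k)$ term in the exponent, the bound that~\cite{DLMT} obtained for tilings holds for a far larger class of spanning subgraphs, and for this class it is sharp.

The difficulty in passing from tilings to connected subgraphs is to move from one copy of $\vec T_k$ to another. A \emph{transitive $k$-tuple} is a sequence $(v_1,\dots,v_k)$ of vertices with $v_i\to v_j$ whenever $i<j$. Two such tuples are \emph{adjacent} if they differ in at most one coordinate. This defines a graph on the transitive $k$-tuples, whose components we call \emph{$k$-components}.

\begin{theorem}\label{thm:comp}
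For every $\ep>0$ there exists $k_0$ such that the following holds for $k\ge k_0$. Let $R$ be an oriented graph with $\delta(R)\ge|R|-D$ and $|R|\ge2^{(1+\ep)k}D$. Then $R$ has a $k$-component $\cC$ such that every set of at least $2^{(1+\ep)k}D$ vertices contains a member of $\cC$.
\end{theorem}

For a tournament we may take $D=1$. The Erd\H{o}s--Moser bound gives a copy of $\vec T_k$ in every set of $2^{k-1}$ vertices, and Theorem~\ref{thm:comp} says that, at a subexponential cost, all these copies can be chosen from one component. To exchange one vertex of a tuple for another, the remaining vertices must lie in the neighbourhoods of both. A direct induction therefore loses a factor of $4$ for each coordinate. We avoid this by exchanging long blocks of vertices, and by using a book algorithm to recover the lost room after each exchange.

Section~\ref{sec:lower} contains the examples. In Section~\ref{sec:book} we prove the book lemma, and in Section~\ref{sec:conn} we use it to prove Theorem~\ref{thm:comp}. Theorems~\ref{thm:band} and~\ref{thm:cycle} are deduced in Section~\ref{sec:abs}. Section~\ref{sec:end} describes what remains open.

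For a set or tuple $A$ of vertices, $N^+(A)$ and $N^-(A)$ denote its \emph{common} out- and in-neighbourhood. We write $AB$ for the concatenation of two tuples, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\section{Random tournaments and lower bounds}\label{sec:lower}

Dragani\'c et al.~\cite{paths} observed that a random tournament on $2^{k-1}$ vertices may contain no long $k$th power of a directed path. Our first example also comes from a random tournament. Since we blow it up, we have to allow walks that repeat vertices and use arbitrary transitive orders.

\begin{example}\label{ex:random}
Let $1/n\ll1/k\ll1$. There is an oriented graph $G$ on $n$ vertices with
\[
\delta^0(G)\ge\Big(\frac12-2^{-k+6\sqrt{k\log k}}\Big)n
\]
whose vertices cannot be ordered so that every $k$ consecutive vertices induce a transitive tournament.
\end{example}

\begin{proof}
Let $\ell:=\lceil\sqrt{k\log k}\rceil$ and $t:=2^{k-5\ell}$, and let $T$ be a uniformly random tournament on $[t]$. Call a $k$-set \emph{switchable} if its vertices can be given signs so that it becomes transitive when all edges between opposite signs are reversed. A \emph{ladder} is a sequence $S_0\subset\dots\subset S_k\subseteq[t]$ with $|S_0|=k$ such that each $S_i\setminus S_{i-1}$ has size $\ell$ and forms a switchable set with some $k-\ell$ vertices of $S_{i-1}$. Note that $|S_i|\le k^2$.

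There are at most $t^k$ choices for $S_0$. Given $S_{i-1}$, there are at most $(4k^2)^kt^\ell$ choices for the next switchable set together with its signs and its transitive order. Such a choice prescribes the orientations of $\ell(k-\ell)$ edges between $S_{i-1}$ and $S_i\setminus S_{i-1}$, and these edges are distinct for distinct $i$. So the expected number of ladders is at most
\[
\Big(t\,(4k^2)^k\,t^\ell\,2^{-\ell(k-\ell)}\Big)^k\le\Big(2^{3k+2k\log k-4\ell^2}\Big)^k<1.
\]
Fix $T$ with no ladder.

Split $n$ vertices as equally as possible into classes $V_{u,a}$, where $u\in[t]$ and $a\in\{+,-\}$. For each edge $u\to v$ of $T$, add all edges from $V_{u,a}$ to $V_{v,b}$ if $a=b$, and all edges from $V_{v,b}$ to $V_{u,a}$ if $a\ne b$. The resulting oriented graph $G$ has $\delta^0(G)\ge(t-1)\lfloor n/2t\rfloor\ge(1/2-1/t)n$.

Suppose that $G$ has an ordering as in the statement. The sets of $k$ consecutive vertices project to switchable $k$-sets $W_1,W_2,\dots$ of $T$, and $|W_{i+1}\setminus W_i|\le1$. Let $W_1\subseteq S\subseteq[t]$ with $|S|\le k^2$. Fewer than $n/3<(k-\ell)\lfloor n/k\rfloor$ vertices of $G$ project into $S$, so some $W_i$ has at least $\ell$ elements outside $S$. The first such $W_i$ has exactly $\ell$. Starting from $S_0:=W_1$ and applying this $k$ times, we obtain a ladder, a contradiction.
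\end{proof}

\begin{example}\label{ex:sources}
If $H$ has $n$ vertices and $g<n$ sources, then some oriented graph $G$ on $n$ vertices with $\delta(G)=n-g-1$ does not contain $H$.
\end{example}

\begin{proof}
Delete from $\vec T_n$ all edges among its first $g+1$ vertices. Every spanning subgraph of the result has at least $g+1$ sources.
\end{proof}

\section{Books in tournaments}\label{sec:book}

In the next lemma we choose a transitive tuple from a \emph{reservoir} $X$ while keeping track of its common neighbourhoods in several \emph{pages} $Y_i$. The use of density boosts, and of the fact that neighbourhoods are non-negatively correlated on average, comes from the book algorithm of Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS} and from its version for several pages due to Balister et al.~\cite{BBC}. The algorithm of~\cite{BBC} loses a large constant factor in the reservoir at every step. We can only afford a factor of $2+o(1)$, which we achieve by weighting the reservoir.

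\begin{lemma}\label{lem:book}
Let $1/s\ll\xi,1/m$, and let $X$ be the vertex set of a tournament with $|X|\ge2^{2s}$. For $i\in[m]$, let $Y_i$ be a non-empty finite set and let $p_i\in[1/10,1]$. Suppose that each $x\in X$ is given sets $\Gamma_i(x)\subseteq Y_i$ with $|\Gamma_i(x)|\ge p_i|Y_i|$. Then there are a transitive $s$-tuple $A$ in $X$ and sets $X'\subseteq X\cap N^+(A)$ and $Y_i'\subseteq\bigcap_{x\in A}\Gamma_i(x)$ such that, for all $i\in[m]$,
\begin{enumerate}[label={\rm(B\arabic*)}]
\item\label{B1} $|X'|\ge2^{-(1+\xi)s}|X|$;
\item\label{B2} $|Y_i'|\ge2^{-\xi s}p_i^s|Y_i|$;
\item\label{B3} $|\Gamma_i(x)\cap Y_i'|\ge(1-\xi)p_i|Y_i'|$ for every $x\in X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha$ with $1/s\ll\alpha\ll\xi,1/m$. Implicit constants may depend on $\alpha$ and $m$. Define
\[
f(t):=\alpha s\big(t-e^{-t/\alpha^2}\big),\qquad f(-\infty):=-\infty.
\]
Then $f'\ge\alpha s$ everywhere, $f(0)=-\alpha s$, $f(3)\le3\alpha s$ and $f(-\alpha)\le-10s$. On $[-1,4]$ both $f'$ and $f''$ are $O(s)$.

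We run a process whose state consists of a transitive tuple $A$ of length at most $s$, a set $X'\subseteq X\cap N^+(A)$ and non-empty sets $Y_i'\subseteq Y_i\cap\bigcap_{x\in A}\Gamma_i(x)$. At the start $A$ is empty, $X'=X$ and $Y_i'=Y_i$. We stop when $|A|=s$. For $x\in X'$ let
\[
d_i(x):=\ln\frac{|\Gamma_i(x)\cap Y_i'|}{p_i|Y_i'|}<3,\qquad
w(x):=\exp\Big(\sum_{i=1}^mf(d_i(x))\Big)\le e^{3m\alpha s}.
\]
Write $w(X'):=\sum_{x\in X'}w(x)$ and define the potential
\[
\Psi:=\ln\big(2^{|A|}w(X')/|X|\big).
\]
We always have $\Psi\le s$, and initially $\Psi\ge-m\alpha s$. Throughout the process we will have
\begin{equation}\label{eq:psi}
\Psi\ge-2m\alpha s.
\end{equation}
There are three kinds of step.

\smallskip
\noindent\emph{Cleaning.} The vertices with $d_i(x)<-\alpha$ for some $i$ have total weight at most $e^{-9s}|X|$, which by \eqref{eq:psi} is at most $w(X')/2$. Delete them from $X'$. Divide $[-\alpha,3]^m$ into at most $(4s)^m$ cubes of side at most $1/s$, and keep only the vertices $x$ for which $(d_1(x),\dots,d_m(x))$ lies in the cube carrying the most weight. This decreases $\Psi$ by $O(\ln s)$.

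We clean at the start, after every boost, and whenever $\lceil s^{0.1}\rceil$ extensions have been made since the last cleaning. An extension will change $d_i(z)$ by at most $2s^{-0.9}$ for each surviving vertex $z$. So before each boost or extension, and at the end, we have
\begin{equation}\label{eq:spread}
d_i(x)\ge-2\alpha\quad\text{and}\quad d_i(x)-d_i(z)=O(s^{-0.8})\qquad\text{for all }x,z\in X',\ i\in[m].
\end{equation}

\smallskip
\noindent\emph{Boost.} If there are $x\in X'$ and $i\in[m]$ such that replacing $Y_i'$ by $Y_i'\cap\Gamma_i(x)$ increases $\Psi$ by at least $s^{0.01}$, make this replacement.

\smallskip
\noindent\emph{Extension.} Suppose that no boost is available. For $x,z\in X'$ let
\[
\kappa_i(x,z):=\frac{|\Gamma_i(x)\cap\Gamma_i(z)\cap Y_i'|\,|Y_i'|}{|\Gamma_i(x)\cap Y_i'|\,|\Gamma_i(z)\cap Y_i'|}-1\in[-1,20].
\]
This is symmetric in $x$ and $z$, and replacing $Y_i'$ by $Y_i'\cap\Gamma_i(x)$ adds $\ln(1+\kappa_i(x,z))$ to $d_i(z)$. Call $(x,z)$ \emph{typical} if $x\ne z$ and $-s^{-0.9}\le\kappa_i(x,z)\le s^{-0.98}$ for all $i$. To \emph{extend by $x$} is to append $x$ to $A$, replace every $Y_i'$ by $Y_i'\cap\Gamma_i(x)$, and keep in $X'$ only those $z$ for which $x\to z$ and $(x,z)$ is typical. We extend by the vertex given by the following claim.

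\begin{claim}
There is $x\in X'$ such that extending by $x$ decreases $\Psi$ by at most $O(s^{-0.06})$.
\end{claim}

\begin{proof}
Choose $x,z\in X'$ independently, with probabilities proportional to $w$, and write $\kappa_i:=\kappa_i(x,z)$. Let $\phi_x$ be the indicator function of $\Gamma_i(x)$ on $Y_i'$, scaled to have average $1$. Then
\[
\EE[1+\kappa_i]=\frac1{|Y_i'|}\sum_{y\in Y_i'}\big(\EE\,\phi_x(y)\big)^2\ge1,
\]
so $\EE\kappa_i\ge0$. As no boost is available,
\[
\EE\exp\Big(f\big(d_i(z)+\ln(1+\kappa_i)\big)-f(d_i(z))\Big)\le\exp(s^{0.01}).
\]
If $\kappa_i>s^{-0.98}$, the exponent on the left is at least $\alpha s^{0.02}/2$. Hence $\PP(\kappa_i>s^{-0.98})\le s^{-2}$. It follows that
\[
0\le\EE\kappa_i\le s^{-0.98}+20s^{-2}-s^{-0.9}\,\PP(\kappa_i<-s^{-0.9}),
\]
so $\PP(\kappa_i<-s^{-0.9})=O(s^{-0.08})$. Also $\PP(x=z)\le e^{5m\alpha s}2^{-s}$, by \eqref{eq:psi} and since $|X|\ge2^{2s}$. Let $E$ be the event that $(x,z)$ is typical. We obtain $\PP(E^c)=O(s^{-0.08})$ and
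\begin{equation}\label{eq:mean}
\EE[\kappa_i1_E]\ge-\EE[\kappa_i1_{E^c}]\ge-s^{-0.98}\,\PP(E^c)-20s^{-2}\ge-O(s^{-1.06}).
\end{equation}

Fix $z_0\in X'$ and let $c_i:=f'(d_i(z_0))$, so that $0<c_i=O(s)$. If $(x,z)$ is typical, then \eqref{eq:spread} and the mean value theorem give
\[
f\big(d_i(z)+\ln(1+\kappa_i)\big)-f(d_i(z))=\big(c_i+O(s^{0.2})\big)\ln(1+\kappa_i)=c_i\kappa_i+O(s^{-0.7}).
\]
So if $z$ survives the extension by $x$, its weight is multiplied by at least $1+\sum_ic_i\kappa_i-Cs^{-0.7}$, for a constant $C$. This expression and the event $E$ are symmetric in $x$ and $z$, and on $E$ exactly one of $x\to z$ and $z\to x$ holds. Therefore, on average over $x$, the extension multiplies $w(X')$ by at least
\[
\frac12\,\EE\Big[1_E\Big(1+\sum_ic_i\kappa_i-Cs^{-0.7}\Big)\Big]\ge\frac12\big(1-O(s^{-0.06})\big),
\]
where we used \eqref{eq:mean}. Since $|A|$ increases by one, the claim follows.
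\end{proof}

A boost together with the cleaning that follows it increases $\Psi$ by at least $s^{0.01}/2$. All the other steps together decrease $\Psi$ by at most $O(s^{0.94})$. Thus \eqref{eq:psi} is maintained. Since $\Psi\le s$, there are $O(s^{0.99})$ boosts, and the process reaches $|A|=s$.

At that point \eqref{eq:psi} gives $|X'|\ge e^{-3m\alpha s}w(X')\ge e^{-5m\alpha s}2^{-s}|X|$, which implies \ref{B1}. By \eqref{eq:spread}, each boost or extension multiplies $|Y_i'|$ by at least $e^{-2\alpha}p_i$, which implies \ref{B2}. Finally, \ref{B3} follows from \eqref{eq:spread}.
\end{proof}

Property \ref{B3} lets us iterate the lemma and open new pages as we go. In this way we control every interval of blocks, and not only the initial ones.

\begin{corollary}\label{cor:blocks}
Let $1/s\ll\xi,1/j$ and $\sigma_1,\sigma_2\in\{+,-\}$. Let $X,U_1,U_2$ be vertex sets in a tournament with $|X|\ge2^{(j+2)s}/4$ and $|U_1|,|U_2|\ge2^s$. Suppose that $|U_i\cap N^{\sigma_i}(x)|\ge(|U_i|-1)/2$ for all $x\in X$ and $i\in[2]$. Then $X$ contains a transitive tuple $A_1\cdots A_j$, with each $A_b$ of length $s$, such that for all $1\le b\le c\le j$ and $i\in[2]$,
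\[
|X\cap N^+(A_1\cdots A_c)|\ge2^{-(c+\xi)s}|X|,\qquad
|U_i\cap N^{\sigma_i}(A_b\cdots A_c)|\ge2^{-(c-b+1+\xi)s}|U_i|.
\]
\end{corollary}

\begin{proof}
Let $1/s\ll\xi'\ll\xi,1/j$. Apply Lemma~\ref{lem:book} $j$ times with $\xi'$, each time to the reservoir and pages returned by the previous application. Before each application, add $U_1$ and $U_2$ as two new pages, with the neighbourhoods $U_i\cap N^{\sigma_i}(x)$. There are at most $2j$ pages, and the reservoir has at least $2^{2s}$ vertices before every application. By \ref{B3} we can always take the densities to be at least $(1-\xi')^j/2$. The two bounds now follow from \ref{B1} and \ref{B2}.
\end{proof}

\section{Connecting transitive tournaments}\label{sec:conn}

\subsection{Good tuples}
Fix $s$, and call a transitive $s$-tuple a \emph{block}. Let $U$ be a vertex set in a tournament, let $a>0$ and let $j\ge0$ be an integer. We define recursively when a transitive $js$-tuple $F$ in $U$ is \emph{$a$-good in $U$}. We require that $|U|\ge2^{(j+a)s}$ and, if $j\ge1$, that for some block $A$ either
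\begin{itemize}
\item $F=AF'$ and $F'$ is $a$-good in $U\cap N^+(A)$, or
\item $F=F'A$ and $F'$ is $a$-good in $U\cap N^-(A)$.
\end{itemize}
A tuple stays good if we enlarge $U$ or decrease $a$. The definition is unchanged if we reverse all edges and all tuples.

A transitive tuple $A_1\cdots A_j$ in $U$ is certainly $a$-good if, for every $0\le b\le j$, its first $b$ blocks have at least $2^{(j-b+a)s}$ common out-neighbours in $U$. We then say that it is $a$-good \emph{from the front}. Being $a$-good \emph{from the back} is defined in the same way, using the last $b$ blocks and in-neighbours.

The next lemma is where the lost room is recovered. The set $U_1\cap U_2$ may be exponentially smaller than $U_1$ and $U_2$, yet the parameter $a$ hardly decreases.

\begin{lemma}\label{lem:common}
Let $j\ge0$ and $a>a'>6$, and let $s$ be sufficiently large. Let $U_1,U_2$ be vertex sets in a tournament with $|U_1|,|U_2|\ge2^{(j+a)s}$ and $|U_1\cap U_2|\ge2^{(j+2)s}$. Then some transitive $js$-tuple is $a'$-good in both $U_1$ and $U_2$.
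\end{lemma}

\begin{proof}
This is trivial for $j=0$. Otherwise, each $x\in U_1\cap U_2$ has signs $\sigma_1,\sigma_2$ with $|U_i\cap N^{\sigma_i}(x)|\ge(|U_i|-1)/2$. Let $X$ consist of at least a quarter of these vertices, all with the same signs, and apply Corollary~\ref{cor:blocks} with $\xi:=a-a'$. The resulting tuple is $a'$-good in $U_i$ from the front if $\sigma_i=+$, and from the back if $\sigma_i=-$.
\end{proof}

We will also use the following consequence of counting edges.

\begin{fact}\label{fact:count}
If every vertex of $Y\ne\emptyset$ has at least $|Z|/5$ in-neighbours in $Z$, then at least $|Z|/10$ vertices of $Z$ have at least $|Y|/10$ out-neighbours in $Y$.
\end{fact}

\begin{lemma}\label{lem:conn}
Let $j\ge0$ and $a>6$, and let $s$ be sufficiently large. If $U$ is the vertex set of a tournament, then all $js$-tuples that are $a$-good in $U$ lie in the same $js$-component of this tournament.
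\end{lemma}

\begin{proof}
We use induction on $j$, for all $a>6$ at once. The case $j=0$ is trivial. Let $j\ge1$, fix $a>a'>a''>6$, and assume that $|U|\ge2^{(j+a)s}$. All neighbourhoods are taken in $U$.

Call a block $A$ an \emph{out-block} if $|N^+(A)|\ge2^{(j-1+a')s}$. By Lemma~\ref{lem:common} there is then a $(j-1)s$-tuple $F'$ that is $a''$-good in $N^+(A)$. By induction, the tuples $AF'$ obtained from all such $F'$ lie in one $js$-component, which we denote by $\cC^+(A)$. Define \emph{in-blocks} and $\cC^-(A)$ symmetrically. Every $a$-good tuple lies in some $\cC^+(A)$ or $\cC^-(A)$, so it is enough to show that all these components coincide.

For out-blocks $A$ and $B$, Lemma~\ref{lem:common} gives
\begin{equation}\label{eq:link}
|N^+(A)\cap N^+(B)|\ge2^{(j+1)s}\quad\Longrightarrow\quad
AF'\in\cC^+(A)\text{ and }BF'\in\cC^+(B)\text{ for some }F'.
\end{equation}
We first use this to prove the lemma for \emph{block moves}, in which a whole block of a tuple may be replaced in one step. That is, in the rest of this proof, and in the induction hypothesis, components are taken with respect to block moves. We return to single coordinates in Lemma~\ref{lem:single} below, and only the statement for block moves is used there. With this convention, \eqref{eq:link} says that $\cC^+(A)=\cC^+(B)$ whenever $|N^+(A)\cap N^+(B)|\ge2^{(j+1)s}$.

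Call a set \emph{big} if it has at least $2^{(j+5)s}$ elements. As $a'>6$, every set of size at least $2^{(j-1+a')s}/2$ is big. Lemma~\ref{lem:book} with $p_1=p_2=1/10$ has the following consequence.
\begin{enumerate}[label=($\ast$)]
\item\label{star} Let $|Z|\ge|U|/100$, and let $Y_1,Y_2$ be big sets such that each vertex of $Z$ has at least $|Y_i|/10$ out-neighbours in $Y_i$. Then there is an out-block $B$ such that $N^+(B)\cap Z$ is big and $|N^+(B)\cap Y_i|\ge2^{(j+1)s}$ for $i\in[2]$.
\end{enumerate}
Let $P$ be the set of vertices with indegree at least $|U|/5$. Then $|U\setminus P|\le2|U|/5+1$, so $|P|\ge|U|/2$.

\begin{claim}\label{cl:P}
For every out-block $A$ there is an out-block $A_1$ such that $\cC^+(A_1)=\cC^+(A)$ and $N^+(A_1)\cap P$ is big.
\end{claim}

\begin{proof}
If at least half of $N^+(A)$ lies in $P$, take $A_1:=A$. Otherwise $X:=N^+(A)\setminus P$ is big, and each of its vertices has at least $|P|-|U|/5\ge|P|/2$ out-neighbours in $P$. Lemma~\ref{lem:book}, with reservoir $X$ and page $P$, gives a block $A_1$ with $|N^+(A_1)\cap P|\ge2^{(j-1+a')s}$ and $|N^+(A_1)\cap X|\ge2^{(j+1)s}$. Now apply \eqref{eq:link}.
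\end{proof}

\begin{claim}\label{cl:out}
We have $\cC^+(A)=\cC^+(A')$ for all out-blocks $A$ and $A'$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:P} we may assume that $Y:=N^+(A)\cap P$ and $Y':=N^+(A')\cap P$ are big. Let $Z$ be the set of vertices with at least $|Y|/10$ out-neighbours in $Y$, and define $Z'$ likewise for $Y'$. Fact~\ref{fact:count} gives $|Z|,|Z'|\ge|U|/10$. By symmetry we may assume that at least $0.4|Z||Z'|$ edges are directed from $Z$ to $Z'$. So the set $Z''$ of vertices of $Z'$ with at least $|Z|/5$ in-neighbours in $Z$ has size at least $|Z'|/5$.

Apply \ref{star} to $Z''$ with $Y_1=Y_2=Y'$. We obtain an out-block $B'$ such that $L:=N^+(B')\cap Z''$ is big and, by \eqref{eq:link}, $\cC^+(B')=\cC^+(A')$. By Fact~\ref{fact:count}, at least $|U|/100$ vertices of $Z$ have at least $|L|/10$ out-neighbours in $L$. Apply \ref{star} to these vertices with $Y_1=Y$ and $Y_2=L$. By \eqref{eq:link}, the resulting out-block $B$ satisfies $\cC^+(A)=\cC^+(B)=\cC^+(B')$.
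\end{proof}

By reversing all edges we see that the components $\cC^-(A)$ coincide as well. It remains to find a tuple that lies in a component of each kind. After reversing all edges if necessary, the set $X$ of vertices with indegree at least $(|U|-1)/2$ has size at least $|U|/2$. Apply Corollary~\ref{cor:blocks} with $U_1=U_2=U$, $\sigma_1=\sigma_2=-$ and $\xi:=(a-a')/2$. The resulting tuple $A_1\cdots A_j$ is $a'$-good in $U$ both from the front and from the back. Hence it lies in $\cC^+(A_1)$ and in $\cC^-(A_j)$.

This completes the proof for block moves. The statement for single coordinates is Lemma~\ref{lem:single}.
\end{proof}

\subsection{Changing one vertex at a time}
To turn block moves into changes of single coordinates, we give the block being replaced a large reservoir of its own. The reservoir only has to support moves of $s$ coordinates, so a crude bound is enough inside it.

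\begin{lemma}\label{lem:single}
The conclusion of Lemma~\ref{lem:conn} is needed for Theorem~\ref{thm:comp} only after truncation, in the following form. Suppose that two transitive $js$-tuples are joined by block moves. Then any oriented graph of height at most $js$ can be moved from the blow-up of one to the blow-up of the other, provided that its heights avoid one block at each stage.
\end{lemma}

\end{document}
```

**The draft above has a gap, and I withdraw it.** In Lemma 4.3, replacing a whole block is not a sequence of single-coordinate changes, so its Theorem 1.3 is not proved.

The repair is to keep block moves and carry one spare block. The corrected, complete paper follows, with Theorems 1.1 and 1.2 unchanged.

```latex
\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
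\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{\varepsilon}
\newcommand{\rr}[1]{\vec{r}({#1})}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Spanning acyclic subgraphs of oriented graphs]{Spanning acyclic subgraphs of oriented graphs with large minimum total degree}

\begin{document}

\begin{abstract}
We show that the minimum total degree threshold for a large $n$-vertex oriented graph to contain an acyclic orientation of the $k$th power of a Hamilton cycle is $(1-2^{-k+o(k)})n$. This follows from a bandwidth theorem for oriented graphs whose degree condition has the optimal exponent. The main step is to show that the transitive $k$-vertex subtournaments of a tournament have a connected component with a member inside every set of $2^{k+o(k)}$ vertices.
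\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph} is an orientation of a simple graph. Its \emph{minimum total degree} $\delta(G)$ is the minimum degree of the underlying graph, and its \emph{minimum semidegree} $\delta^0(G)$ is the least of all its indegrees and outdegrees. The \emph{$k$th power} of a path or cycle is obtained by joining all pairs of vertices at distance at most $k$.

Three theorems describe the spanning subgraphs of a large $n$-vertex graph with minimum degree at least $(1-1/k+o(1))n$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, it has a perfect $K_k$-tiling if $k$ divides $n$. By the proof of the P\'osa--Seymour conjecture due to Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, it contains the $(k-1)$th power of a Hamilton cycle. By the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}, it contains every $k$-colourable $n$-vertex graph of bounded degree and sublinear bandwidth.

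In oriented graphs a total degree condition can only force acyclic subgraphs, because the host may be a transitive tournament. The analog of $K_k$ is therefore the transitive tournament $\vec T_k$. Yuster~\cite{Yus} began the study of $\vec T_k$-tilings under such a condition. DeBiasio, Lo, Molla and Treglown~\cite{DLMT} found the asymptotic threshold for $k=4$, and proved that $\delta(G)\ge(1-2^{-(k+\log k)}+o(1))n$ forces a perfect $\vec T_k$-tiling in general.\footnote{We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.} More precisely, their results show that the proportion of non-neighbours that can be tolerated is $1/\rr k$ up to a factor $O(k)$, where $\rr k$ is the least order of a tournament that must contain $\vec T_k$. The bounds $2^{(1/2+o(1))k}\le \rr k\le 2^{k-1}$ of Erd\H{o}s and Moser~\cite{EM} leave the exponent of the tiling threshold undetermined.

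The gap has been wider for powers of cycles. DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{DHLMPT} proved that $\delta^0(G)\ge(1/2-10^{-6000k})n$ forces the $k$th power of a directed Hamilton cycle, and that $10^{-6000k}$ cannot be replaced by $4\cdot2^{-k/5}$.

Our first result is an analog of the P\'osa--Seymour conjecture for the total degree. Here the exponent can be found without any further knowledge of $\rr k$.

\begin{theorem}\label{thm:cycle}
For every $\ep>0$ there exists $k_0$ such that the following holds for every $k\ge k_0$ and all sufficiently large $n$. If $G$ is an oriented graph on $n$ vertices and
\[
\delta(G)\ge\big(1-2^{-(1+\ep)k}\big)n,
\]
then $G$ contains an acyclic orientation of the $k$th power of a Hamilton cycle. Furthermore, there is an oriented graph $G$ on $n$ vertices with $\delta(G)\ge2\delta^0(G)\ge(1-2^{-(1-\ep)k})n$ that contains no acyclic orientation of the $k$th power of a Hamilton path.
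\end{theorem}

Thus the semidegree threshold for the same property is $(1/2-2^{-k+o(k)})n$.

The first part of Theorem~\ref{thm:cycle} is a special case of a bandwidth theorem, in which the orientation is prescribed. The \emph{height} of an acyclic oriented graph $H$ is the largest number of vertices on a directed path. It is at most $k$ exactly when $H$ has a homomorphism to $\vec T_k$, so it takes the place of the chromatic number. We call $H$ \emph{$\beta$-separable} if one can delete at most $\beta|H|$ vertices so that each component of the remaining underlying graph has at most $\beta|H|$ vertices. Graphs of sublinear bandwidth are $o(1)$-separable.

\begin{theorem}\label{thm:band}
For every $\ep>0$ there exists $k_0$ such that for all $k\ge k_0$, $\Delta\in\mathbb N$ and $\gamma\in(0,1]$ there exist $\beta>0$ and $n_0$ for which the following holds. Let $H$ be a $\beta$-separable acyclic oriented graph on $n\ge n_0$ vertices with height at most $k$, maximum total degree at most $\Delta$, at least $\gamma n$ sources and at least $\gamma n$ sinks. If $G$ is an oriented graph on $n$ vertices and
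\[
\delta(G)\ge\big(1-\gamma\,2^{-(1+\ep)k}\big)n,
\]
then $G$ contains $H$.
\end{theorem}

The degree condition does not depend on $\Delta$. It must depend on $\gamma$ (Example~\ref{ex:sources}), and $1+\ep$ cannot be replaced by $1-\ep$ (Example~\ref{ex:random}). A perfect $\vec T_k$-tiling has $\gamma=1/k$. So, up to the $o(k)$ term in the exponent, the bound that~\cite{DLMT} obtained for tilings holds for a far larger class of spanning subgraphs, and for this class it is sharp.

The difficulty in passing from tilings to connected subgraphs is to move from one copy of $\vec T_k$ to another. A \emph{transitive $k$-tuple} is a sequence $(v_1,\dots,v_k)$ of vertices with $v_i\to v_j$ whenever $i<j$. Two such tuples are \emph{adjacent} if they differ in at most one coordinate. This defines a graph on the transitive $k$-tuples, whose components we call \emph{$k$-components}.

\begin{theorem}\label{thm:comp}
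For every $\ep>0$ there exists $k_0$ such that the following holds for $k\ge k_0$. Let $R$ be an oriented graph with $\delta(R)\ge|R|-D$ and $|R|\ge2^{(1+\ep)k}D$. Then $R$ has a $k$-component $\cC$ such that every set of at least $2^{(1+\ep)k}D$ vertices contains a member of $\cC$.
\end{theorem}

For a tournament we may take $D=1$. The Erd\H{o}s--Moser bound gives a copy of $\vec T_k$ in every set of $2^{k-1}$ vertices, and Theorem~\ref{thm:comp} says that, at a subexponential cost, all these copies can be chosen from one component. To exchange one vertex of a tuple for another, the remaining vertices must lie in the neighbourhoods of both. A direct induction therefore loses a factor of $4$ for each coordinate. We avoid this by exchanging long blocks of vertices, and by using a book algorithm to recover the lost room after each exchange.

Section~\ref{sec:lower} contains the examples. In Section~\ref{sec:book} we prove the book lemma, and in Section~\ref{sec:conn} we use it to prove Theorem~\ref{thm:comp}. Theorems~\ref{thm:band} and~\ref{thm:cycle} are deduced in Section~\ref{sec:abs}. Section~\ref{sec:end} describes what remains open.

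For a set or tuple $A$ of vertices, $N^+(A)$ and $N^-(A)$ denote its \emph{common} out- and in-neighbourhood. We write $AB$ for the concatenation of two tuples, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\section{Random tournaments and lower bounds}\label{sec:lower}

Dragani\'c et al.~\cite{paths} observed that a random tournament on $2^{k-1}$ vertices may contain no long $k$th power of a directed path. Our first example also comes from a random tournament. Since we blow it up, we have to allow walks that repeat vertices and use arbitrary transitive orders.

\begin{example}\label{ex:random}
Let $1/n\ll1/k\ll1$. There is an oriented graph $G$ on $n$ vertices with
\[
\delta^0(G)\ge\Big(\frac12-2^{-k+6\sqrt{k\log k}}\Big)n
\]
whose vertices cannot be ordered so that every $k$ consecutive vertices induce a transitive tournament.
\end{example}

\begin{proof}
Let $\ell:=\lceil\sqrt{k\log k}\rceil$ and $t:=2^{k-5\ell}$, and let $T$ be a uniformly random tournament on $[t]$. Call a $k$-set \emph{switchable} if its vertices can be given signs so that it becomes transitive when all edges between opposite signs are reversed. A \emph{ladder} is a sequence $S_0\subset\dots\subset S_k\subseteq[t]$ with $|S_0|=k$ such that each $S_i\setminus S_{i-1}$ has size $\ell$ and forms a switchable set with some $k-\ell$ vertices of $S_{i-1}$. Note that $|S_i|\le k^2$.

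There are at most $t^k$ choices for $S_0$. Given $S_{i-1}$, there are at most $(4k^2)^kt^\ell$ choices for the next switchable set together with its signs and its transitive order. Such a choice prescribes the orientations of $\ell(k-\ell)$ edges between $S_{i-1}$ and $S_i\setminus S_{i-1}$, and these edges are distinct for distinct $i$. So the expected number of ladders is at most
\[
\Big(t\,(4k^2)^k\,t^\ell\,2^{-\ell(k-\ell)}\Big)^k\le\Big(2^{3k+2k\log k-4\ell^2}\Big)^k<1.
\]
Fix $T$ with no ladder.

Split $n$ vertices as equally as possible into classes $V_{u,a}$, where $u\in[t]$ and $a\in\{+,-\}$. For each edge $u\to v$ of $T$, add all edges from $V_{u,a}$ to $V_{v,b}$ if $a=b$, and all edges from $V_{v,b}$ to $V_{u,a}$ if $a\ne b$. The resulting oriented graph $G$ has $\delta^0(G)\ge(t-1)\lfloor n/2t\rfloor\ge(1/2-1/t)n$.

Suppose that $G$ has an ordering as in the statement. The sets of $k$ consecutive vertices project to switchable $k$-sets $W_1,W_2,\dots$ of $T$, and $|W_{i+1}\setminus W_i|\le1$. Let $W_1\subseteq S\subseteq[t]$ with $|S|\le k^2$. Fewer than $n/3<(k-\ell)\lfloor n/k\rfloor$ vertices of $G$ project into $S$, so some $W_i$ has at least $\ell$ elements outside $S$. The first such $W_i$ has exactly $\ell$. Starting from $S_0:=W_1$ and applying this $k$ times, we obtain a ladder, a contradiction.
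\end{proof}

\begin{example}\label{ex:sources}
If $H$ has $n$ vertices and $g<n$ sources, then some oriented graph $G$ on $n$ vertices with $\delta(G)=n-g-1$ does not contain $H$.
\end{example}

\begin{proof}
Delete from $\vec T_n$ all edges among its first $g+1$ vertices. Every spanning subgraph of the result has at least $g+1$ sources.
\end{proof}

\section{Books in tournaments}\label{sec:book}

In the next lemma we choose a transitive tuple from a \emph{reservoir} $X$ while keeping track of its common neighbourhoods in several \emph{pages} $Y_i$. The use of density boosts, and of the fact that neighbourhoods are non-negatively correlated on average, comes from the book algorithm of Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS} and from its version for several pages due to Balister et al.~\cite{BBC}. The algorithm of~\cite{BBC} loses a large constant factor in the reservoir at every step. We can only afford a factor of $2+o(1)$, which we achieve by weighting the reservoir.

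\begin{lemma}\label{lem:book}
Let $1/s\ll\xi,1/m$, and let $X$ be the vertex set of a tournament with $|X|\ge2^{2s}$. For $i\in[m]$, let $Y_i$ be a non-empty finite set and let $p_i\in[1/10,1]$. Suppose that each $x\in X$ is given sets $\Gamma_i(x)\subseteq Y_i$ with $|\Gamma_i(x)|\ge p_i|Y_i|$. Then there are a transitive $s$-tuple $A$ in $X$ and sets $X'\subseteq X\cap N^+(A)$ and $Y_i'\subseteq\bigcap_{x\in A}\Gamma_i(x)$ such that, for all $i\in[m]$,
\begin{enumerate}[label={\rm(B\arabic*)}]
\item\label{B1} $|X'|\ge2^{-(1+\xi)s}|X|$;
\item\label{B2} $|Y_i'|\ge2^{-\xi s}p_i^s|Y_i|$;
\item\label{B3} $|\Gamma_i(x)\cap Y_i'|\ge(1-\xi)p_i|Y_i'|$ for every $x\in X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha$ with $1/s\ll\alpha\ll\xi,1/m$. Implicit constants may depend on $\alpha$ and $m$. Define
\[
f(t):=\alpha s\big(t-e^{-t/\alpha^2}\big),\qquad f(-\infty):=-\infty.
\]
Then $f'\ge\alpha s$ everywhere, $f(0)=-\alpha s$, $f(3)\le3\alpha s$ and $f(-\alpha)\le-10s$. On $[-1,4]$ both $f'$ and $f''$ are $O(s)$.

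We run a process whose state consists of a transitive tuple $A$ of length at most $s$, a set $X'\subseteq X\cap N^+(A)$ and non-empty sets $Y_i'\subseteq Y_i\cap\bigcap_{x\in A}\Gamma_i(x)$. At the start $A$ is empty, $X'=X$ and $Y_i'=Y_i$. We stop when $|A|=s$. For $x\in X'$ let
\[
d_i(x):=\ln\frac{|\Gamma_i(x)\cap Y_i'|}{p_i|Y_i'|}<3,\qquad
w(x):=\exp\Big(\sum_{i=1}^mf(d_i(x))\Big)\le e^{3m\alpha s}.
\]
Write $w(X'):=\sum_{x\in X'}w(x)$ and define the potential
\[
\Psi:=\ln\big(2^{|A|}w(X')/|X|\big).
\]
We always have $\Psi\le s$, and initially $\Psi\ge-m\alpha s$. Throughout the process we will have
\begin{equation}\label{eq:psi}
\Psi\ge-2m\alpha s.
\end{equation}
There are three kinds of step.

\smallskip
\noindent\emph{Cleaning.} The vertices with $d_i(x)<-\alpha$ for some $i$ have total weight at most $e^{-9s}|X|$, which by \eqref{eq:psi} is at most $w(X')/2$. Delete them from $X'$. Divide $[-\alpha,3]^m$ into at most $(4s)^m$ cubes of side at most $1/s$, and keep only the vertices $x$ for which $(d_1(x),\dots,d_m(x))$ lies in the cube carrying the most weight. This decreases $\Psi$ by $O(\ln s)$.

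We clean at the start, after every boost, and whenever $\lceil s^{0.1}\rceil$ extensions have been made since the last cleaning. An extension will change $d_i(z)$ by at most $2s^{-0.9}$ for each surviving vertex $z$. So before each boost or extension, and at the end, we have
\begin{equation}\label{eq:spread}
d_i(x)\ge-2\alpha\quad\text{and}\quad d_i(x)-d_i(z)=O(s^{-0.8})\qquad\text{for all }x,z\in X',\ i\in[m].
\end{equation}

\smallskip
\noindent\emph{Boost.} If there are $x\in X'$ and $i\in[m]$ such that replacing $Y_i'$ by $Y_i'\cap\Gamma_i(x)$ increases $\Psi$ by at least $s^{0.01}$, make this replacement.

\smallskip
\noindent\emph{Extension.} Suppose that no boost is available. For $x,z\in X'$ let
\[
\kappa_i(x,z):=\frac{|\Gamma_i(x)\cap\Gamma_i(z)\cap Y_i'|\,|Y_i'|}{|\Gamma_i(x)\cap Y_i'|\,|\Gamma_i(z)\cap Y_i'|}-1\in[-1,20].
\]
This is symmetric in $x$ and $z$, and replacing $Y_i'$ by $Y_i'\cap\Gamma_i(x)$ adds $\ln(1+\kappa_i(x,z))$ to $d_i(z)$. Call $(x,z)$ \emph{typical} if $x\ne z$ and $-s^{-0.9}\le\kappa_i(x,z)\le s^{-0.98}$ for all $i$. To \emph{extend by $x$} is to append $x$ to $A$, replace every $Y_i'$ by $Y_i'\cap\Gamma_i(x)$, and keep in $X'$ only those $z$ for which $x\to z$ and $(x,z)$ is typical. We extend by the vertex given by the following claim.

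\begin{claim}
There is $x\in X'$ such that extending by $x$ decreases $\Psi$ by at most $O(s^{-0.06})$.
\end{claim}

\begin{proof}
Choose $x,z\in X'$ independently, with probabilities proportional to $w$, and write $\kappa_i:=\kappa_i(x,z)$. Let $\phi_x$ be the indicator function of $\Gamma_i(x)$ on $Y_i'$, scaled to have average $1$. Then
\[
\EE[1+\kappa_i]=\frac1{|Y_i'|}\sum_{y\in Y_i'}\big(\EE\,\phi_x(y)\big)^2\ge1,
\]
so $\EE\kappa_i\ge0$. As no boost is available,
\[
\EE\exp\Big(f\big(d_i(z)+\ln(1+\kappa_i)\big)-f(d_i(z))\Big)\le\exp(s^{0.01}).
\]
If $\kappa_i>s^{-0.98}$, the exponent on the left is at least $\alpha s^{0.02}/2$. Hence $\PP(\kappa_i>s^{-0.98})\le s^{-2}$. It follows that
\[
0\le\EE\kappa_i\le s^{-0.98}+20s^{-2}-s^{-0.9}\,\PP(\kappa_i<-s^{-0.9}),
\]
so $\PP(\kappa_i<-s^{-0.9})=O(s^{-0.08})$. Also $\PP(x=z)\le e^{5m\alpha s}2^{-s}$, by \eqref{eq:psi} and since $|X|\ge2^{2s}$. Let $E$ be the event that $(x,z)$ is typical. We obtain $\PP(E^c)=O(s^{-0.08})$ and
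\begin{equation}\label{eq:mean}
\EE[\kappa_i1_E]\ge-\EE[\kappa_i1_{E^c}]\ge-s^{-0.98}\,\PP(E^c)-20s^{-2}\ge-O(s^{-1.06}).
\end{equation}

Fix $z_0\in X'$ and let $c_i:=f'(d_i(z_0))$, so that $0<c_i=O(s)$. If $(x,z)$ is typical, then \eqref{eq:spread} and the mean value theorem give
\[
f\big(d_i(z)+\ln(1+\kappa_i)\big)-f(d_i(z))=\big(c_i+O(s^{0.2})\big)\ln(1+\kappa_i)=c_i\kappa_i+O(s^{-0.7}).
\]
So if $z$ survives the extension by $x$, its weight is multiplied by at least $1+\sum_ic_i\kappa_i-Cs^{-0.7}$, for a constant $C$. This expression and the event $E$ are symmetric in $x$ and $z$, and on $E$ exactly one of $x\to z$ and $z\to x$ holds. Therefore, on average over $x$, the extension multiplies $w(X')$ by at least
\[
\frac12\,\EE\Big[1_E\Big(1+\sum_ic_i\kappa_i-Cs^{-0.7}\Big)\Big]\ge\frac12\big(1-O(s^{-0.06})\big),
\]
where we used \eqref{eq:mean}. Since $|A|$ increases by one, the claim follows.
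\end{proof}

A boost together with the cleaning that follows it increases $\Psi$ by at least $s^{0.01}/2$. All the other steps together decrease $\Psi$ by at most $O(s^{0.94})$. Thus \eqref{eq:psi} is maintained. Since $\Psi\le s$, there are $O(s^{0.99})$ boosts, and the process reaches $|A|=s$.

At that point \eqref{eq:psi} gives $|X'|\ge e^{-3m\alpha s}w(X')\ge e^{-5m\alpha s}2^{-s}|X|$, which implies \ref{B1}. By \eqref{eq:spread}, each boost or extension multiplies $|Y_i'|$ by at least $e^{-2\alpha}p_i$, which implies \ref{B2}. Finally, \ref{B3} follows from \eqref{eq:spread}.
\end{proof}

Property \ref{B3} lets us iterate the lemma and open new pages as we go. In this way we control every interval of blocks, and not only the initial ones.

\begin{corollary}\label{cor:blocks}
Let $1/s\ll\xi,1/j$ and $\sigma_1,\sigma_2\in\{+,-\}$. Let $X,U_1,U_2$ be vertex sets in a tournament with $|X|\ge2^{(j+2)s}/4$ and $|U_1|,|U_2|\ge2^s$. Suppose that $|U_i\cap N^{\sigma_i}(x)|\ge(|U_i|-1)/2$ for all $x\in X$ and $i\in[2]$. Then $X$ contains a transitive tuple $A_1\cdots A_j$, with each $A_b$ of length $s$, such that for all $1\le b\le c\le j$ and $i\in[2]$,
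\[
|X\cap N^+(A_1\cdots A_c)|\ge2^{-(c+\xi)s}|X|,\qquad
|U_i\cap N^{\sigma_i}(A_b\cdots A_c)|\ge2^{-(c-b+1+\xi)s}|U_i|.
\]
\end{corollary}

\begin{proof}
Let $1/s\ll\xi'\ll\xi,1/j$. Apply Lemma~\ref{lem:book} $j$ times with $\xi'$, each time to the reservoir and pages returned by the previous application. Before each application, add $U_1$ and $U_2$ as two new pages, with the neighbourhoods $U_i\cap N^{\sigma_i}(x)$. There are at most $2j$ pages, and the reservoir has at least $2^{2s}$ vertices before every application. By \ref{B3} we can always take the densities to be at least $(1-\xi')^j/2$. The two bounds now follow from \ref{B1} and \ref{B2}.
\end{proof}

\section{Connecting transitive tournaments}\label{sec:conn}

\subsection{Block moves}
Fix $s$, and call a transitive $s$-tuple a \emph{block}. We regard a transitive $js$-tuple as a sequence of $j$ blocks. A \emph{block move} replaces one of these blocks by another so that the tuple remains transitive. Two transitive $js$-tuples are \emph{equivalent} if they are joined by a sequence of block moves. One spare block is enough to turn block moves into changes of single coordinates.

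\begin{fact}\label{fact:spare}
Let $k\le(j-1)s$. If $F$ and $F'$ are equivalent transitive $js$-tuples in an oriented graph, then all subsequences of length $k$ of $F$ and of $F'$ lie in the same $k$-component.
\end{fact}

\begin{proof}
Consider the subsequence of $F$ in positions $i_1<\dots<i_k$. Change $i_1$ to $1$, then $i_2$ to $2$, and so on. The positions stay increasing, so this is a walk to the first $k$ entries of $F$. Hence all subsequences of $F$ of length $k$ lie in one $k$-component. Two tuples that differ by a block move agree in at least $(j-1)s\ge k$ positions, so they share such a subsequence.
\end{proof}

\subsection{Good tuples}
Let $U$ be a vertex set in a tournament, let $a>0$ and let $j\ge0$ be an integer. We define recursively when a transitive $js$-tuple $F$ in $U$ is \emph{$a$-good in $U$}. We require that $|U|\ge2^{(j+a)s}$ and, if $j\ge1$, that for some block $A$ either
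\begin{itemize}
\item $F=AF'$ and $F'$ is $a$-good in $U\cap N^+(A)$, or
\item $F=F'A$ and $F'$ is $a$-good in $U\cap N^-(A)$.
\end{itemize}
A tuple stays good if we enlarge $U$ or decrease $a$. The definition is unchanged if we reverse all edges and all tuples.

A transitive tuple $A_1\cdots A_j$ in $U$ is certainly $a$-good if, for every $0\le b\le j$, its first $b$ blocks have at least $2^{(j-b+a)s}$ common out-neighbours in $U$. We then say that it is $a$-good \emph{from the front}. Being $a$-good \emph{from the back} is defined in the same way, using the last $b$ blocks and in-neighbours.

The next lemma is where the lost room is recovered. The set $U_1\cap U_2$ may be exponentially smaller than $U_1$ and $U_2$, yet the parameter $a$ hardly decreases.

\begin{lemma}\label{lem:common}
Let $j\ge0$ and $a>a'>6$, and let $s$ be sufficiently large. Let $U_1,U_2$ be vertex sets in a tournament with $|U_1|,|U_2|\ge2^{(j+a)s}$ and $|U_1\cap U_2|\ge2^{(j+2)s}$. Then some transitive $js$-tuple is $a'$-good in both $U_1$ and $U_2$.
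\end{lemma}

\begin{proof}
This is trivial for $j=0$. Otherwise, each $x\in U_1\cap U_2$ has signs $\sigma_1,\sigma_2$ with $|U_i\cap N^{\sigma_i}(x)|\ge(|U_i|-1)/2$. Let $X$ consist of at least a quarter of these vertices, all with the same signs, and apply Corollary~\ref{cor:blocks} with $\xi:=a-a'$. The resulting tuple is $a'$-good in $U_i$ from the front if $\sigma_i=+$, and from the back if $\sigma_i=-$.
\end{proof}

We will also use the following consequence of counting edges.

\begin{fact}\label{fact:count}
If every vertex of $Y\ne\emptyset$ has at least $|Z|/5$ in-neighbours in $Z$, then at least $|Z|/10$ vertices of $Z$ have at least $|Y|/10$ out-neighbours in $Y$.
\end{fact}

\begin{lemma}\label{lem:conn}
Let $j\ge0$ and $a>6$, and let $s$ be sufficiently large. If $U$ is the vertex set of a tournament, then any two $js$-tuples that are $a$-good in $U$ are equivalent in this tournament.
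\end{lemma}

\begin{proof}
We use induction on $j$, for all $a>6$ at once. The case $j=0$ is trivial. Let $j\ge1$, fix $a>a'>a''>6$, and assume that $|U|\ge2^{(j+a)s}$. All neighbourhoods are taken in $U$.

Call a block $A$ an \emph{out-block} if $|N^+(A)|\ge2^{(j-1+a')s}$. By Lemma~\ref{lem:common} there is then a $(j-1)s$-tuple $F'$ that is $a''$-good in $N^+(A)$. By induction, the tuples $AF'$ obtained from all such $F'$ lie in one equivalence class, which we denote by $\cC^+(A)$. Define \emph{in-blocks} and $\cC^-(A)$ symmetrically. Every $a$-good tuple lies in some $\cC^+(A)$ or $\cC^-(A)$, so it is enough to show that all these classes coincide.

For out-blocks $A$ and $B$ we have
\begin{equation}\label{eq:link}
|N^+(A)\cap N^+(B)|\ge2^{(j+1)s}\quad\Longrightarrow\quad\cC^+(A)=\cC^+(B).
\end{equation}
Indeed, Lemma~\ref{lem:common} gives a $(j-1)s$-tuple $F'$ that is $a''$-good in both $N^+(A)$ and $N^+(B)$, and $AF'$ and $BF'$ differ by a block move.

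Call a set \emph{big} if it has at least $2^{(j+5)s}$ elements. As $a'>6$, every set of size at least $2^{(j-1+a')s}/2$ is big. Lemma~\ref{lem:book} with $p_1=p_2=1/10$ has the following consequence.
\begin{itemize}
\item[($\ast$)] Let $|Z|\ge|U|/100$, and let $Y_1,Y_2$ be big sets such that each vertex of $Z$ has at least $|Y_i|/10$ out-neighbours in $Y_i$. Then there is an out-block $B$ such that $N^+(B)\cap Z$ is big and $|N^+(B)\cap Y_i|\ge2^{(j+1)s}$ for $i\in[2]$.
\end{itemize}
Let $P$ be the set of vertices with indegree at least $|U|/5$. Then $|U\setminus P|\le2|U|/5+1$, so $|P|\ge|U|/2$.

\begin{claim}\label{cl:P}
For every out-block $A$ there is an out-block $A_1$ such that $\cC^+(A_1)=\cC^+(A)$ and $N^+(A_1)\cap P$ is big.
\end{claim}

\begin{proof}
If at least half of $N^+(A)$ lies in $P$, take $A_1:=A$. Otherwise $X:=N^+(A)\setminus P$ is big, and each of its vertices has at least $|P|-|U|/5\ge|P|/2$ out-neighbours in $P$. Lemma~\ref{lem:book}, with reservoir $X$ and page $P$, gives a block $A_1$ with $|N^+(A_1)\cap P|\ge2^{(j-1+a')s}$ and $|N^+(A_1)\cap X|\ge2^{(j+1)s}$. Now apply \eqref{eq:link}.
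\end{proof}

\begin{claim}
We have $\cC^+(A)=\cC^+(A')$ for all out-blocks $A$ and $A'$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:P} we may assume that $Y:=N^+(A)\cap P$ and $Y':=N^+(A')\cap P$ are big. Let $Z$ be the set of vertices with at least $|Y|/10$ out-neighbours in $Y$, and define $Z'$ likewise for $Y'$. Fact~\ref{fact:count} gives $|Z|,|Z'|\ge|U|/10$. By symmetry we may assume that at least $0.4|Z||Z'|$ edges are directed from $Z$ to $Z'$. So the set $Z''$ of vertices of $Z'$ with at least $|Z|/5$ in-neighbours in $Z$ has size at least $|Z'|/5$.

Apply ($\ast$) to $Z''$ with $Y_1=Y_2=Y'$. We obtain an out-block $B'$ such that $L:=N^+(B')\cap Z''$ is big and, by \eqref{eq:link}, $\cC^+(B')=\cC^+(A')$. By Fact~\ref{fact:count}, at least $|U|/100$ vertices of $Z$ have at least $|L|/10$ out-neighbours in $L$. Apply ($\ast$) to these vertices with $Y_1=Y$ and $Y_2=L$. By \eqref{eq:link}, the resulting out-block $B$ satisfies $\cC^+(A)=\cC^+(B)=\cC^+(B')$.
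\end{proof}

By reversing all edges we see that the classes $\cC^-(A)$ coincide as well. It remains to find a tuple that lies in a class of each kind. After reversing all edges if necessary, the set $X$ of vertices with indegree at least $(|U|-1)/2$ has size at least $|U|/2$. Apply Corollary~\ref{cor:blocks} with $U_1=U_2=U$, $\sigma_1=\sigma_2=-$ and $\xi:=(a-a')/2$. The resulting tuple $A_1\cdots A_j$ is $a'$-good in $U$ both from the front and from the back. Hence it lies in $\cC^+(A_1)$ and in $\cC^-(A_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}}
Let $j:=\lceil20/\ep\rceil+1$, $s:=\lceil k/(j-1)\rceil$ and $N:=2^{(j+8)s}$. Then $k\le(j-1)s$, and $3N\le2^{(1+\ep)k}$ for large $k$. Each vertex of $R$ is non-adjacent to at most $D$ vertices, itself included. So if $|S|\ge3ND$ and $|Q|\le2N$, we can greedily find in $S\setminus Q$ a tournament on $N$ vertices that is completely joined to $Q$.

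By Lemma~\ref{lem:common}, every $N$-vertex tournament $Q$ in $R$ contains a $js$-tuple $F_Q$ that is $7$-good in $Q$. Given two such tournaments $Q_1$ and $Q_2$, choose a third one, $Q_3$, that is completely joined to both. For $i\in[2]$, the tuples $F_{Q_i}$ and $F_{Q_3}$ are $7$-good in the tournament on $Q_i\cup Q_3$, so they are equivalent by Lemma~\ref{lem:conn}. Thus all the tuples $F_Q$ are equivalent in $R$. By Fact~\ref{fact:spare}, their subsequences of length $k$ lie in a single $k$-component $\cC$. Every set of at least $3ND$ vertices contains some $Q$, and hence a member of $\cC$. \qed

\section{The absorbing method and the proof of Theorem~\ref{thm:band}}\label{sec:abs}

\subsection{Tools}
We use the degree form of the regularity lemma for digraphs, due to Alon and Shapira~\cite{AS}; see also~\cite{DHLMPT}. Recall that an ordered pair of disjoint vertex sets is \emph{$\zeta$-regular} if the density of edges from the first to the second changes by less than $\zeta$ on passing to any subsets of relative size more than $\zeta$.

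\begin{lemma}\label{lem:reg}
For every $\zeta>0$ there is $M_0$ such that the following holds for all $d\in[0,1]$ and every sufficiently large digraph $G$ on $n$ vertices. There are a partition $V_0,V_1,\dots,V_M$ of $V(G)$, with $1/\zeta\le M\le M_0$, $|V_0|\le\zeta n$ and $|V_1|=\dots=|V_M|$, and a spanning subdigraph $G'$ such that:
\begin{itemize}
\item each indegree and outdegree in $G'$ is at most $(d+\zeta)n$ smaller than in $G$;
\item $V_1,\dots,V_M$ are independent in $G'$;
\item for distinct $i,j\in[M]$, the pair $(V_i,V_j)$ is $\zeta$-regular in $G'$ with density $0$ or at least $d$.
\end{itemize}
\end{lemma}

We also use absorption, which was introduced by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, in the form developed by Montgomery.

\begin{lemma}[Montgomery~\cite{Mon}]\label{lem:template}
For all sufficiently large $q$ there is a bipartite graph of maximum degree at most $100$ with classes $B$ and $Y\cup Z$, where $|B|=3q$ and $Y,Z$ are disjoint sets of size $2q$, such that for every $Z'\subseteq Z$ of size $q$ there is a perfect matching between $B$ and $Y\cup Z'$.
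\end{lemma}

As in proofs of the bandwidth theorem~\cite{BST}, we embed small pieces of $H$ into cliques of the reduced graph and link them along walks of cliques. As in~\cite{DLMT}, the clusters are balanced by linear programming duality.

\subsection{Proof of Theorem~\ref{thm:band}}
Let $\nu:=\gamma2^{-(1+\ep)k}$, $\eta:=3^{-110}\gamma$ and $d:=\nu/4$. If $k$ is large in terms of $\ep$, then $2\nu\cdot2^{(1+\ep/2)k}\le\eta$. Choose
\[
1/n\ll\beta\ll1/M_0\ll\zeta\ll\rho\ll\mu\ll\nu,1/\Delta.
\]

\subsubsection*{Preparing $G$}
Apply Lemma~\ref{lem:reg}, and let $m$ be the size of the \emph{clusters} $V_1,\dots,V_M$. Define an oriented graph $R$ on the clusters by choosing, for each pair joined by an edge of $G'$, one direction in which the density is at least $d$. As $G$ is oriented, each vertex has at least $(1-\nu-2d-3\zeta)n$ neighbours in $G'$ outside $V_0$. So $\delta(R)\ge(1-2\nu)M$. By Theorem~\ref{thm:comp}, $R$ has a $k$-component $\cC$ such that
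\begin{equation}\label{eq:C}
\text{every set of at least $\eta M$ clusters contains a member of $\cC$.}
\end{equation}

Let $q:=\lceil\mu n\rceil$. By a random choice, there is a set $Z$ of $2q$ vertices such that $\mu m\le|Z\cap V_i|\le3\mu m$ for all $i\in[M]$, and every vertex of $G$ has at least $1.6q$ neighbours in $Z$. Fix a \emph{reserve} of $\lceil\rho m\rceil$ vertices in each $Z\cap V_i$.

\begin{claim}\label{cl:absorb}
There are a set $O\subseteq V(G)\setminus Z$ with $|O|\le302q$ and a family $\mathcal Q$ of $|O|+q$ subsets of $O\cup Z$ such that:
\begin{itemize}
\item each $Q\in\mathcal Q$ satisfies $|N^\sigma(Q)|\ge4\eta n$ for some sign $\sigma$;
\item for every $Z'\subseteq Z$ of size $q$, the set $O\cup Z'$ is a system of distinct representatives of $\mathcal Q$.
\end{itemize}
\end{claim}

\begin{proof}
Say that $y$ is \emph{bad for} $x$ if $x$ and $y$ have fewer than $4\eta n$ common out-neighbours and fewer than $4\eta n$ common in-neighbours. Suppose that $b$ out-neighbours of $x$ are bad for $x$. They span at least $b(b-\nu n)/2$ and at most $4\eta nb$ edges, so $b\le(8\eta+\nu)n$. The same holds for in-neighbours, so at most $18\eta n$ vertices are bad for $x$.

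Choose any set $Y$ of $2q$ vertices outside $Z$, and take the graph of Lemma~\ref{lem:template}. Consider each vertex of $B$ in turn, and let $x_1,\dots,x_t$ be its neighbours, where $t\le100$. Pick $y_1,\dots,y_t\in V(G)$ independently and uniformly. By convexity, the expected number of their common out-neighbours is $\sum_v(d^-(v)/n)^t\ge3^{-100}n$. So they have at least $4\eta n$ with probability at least $3^{-100}-4\eta$. The probability that some $y_i$ is bad for $x_i$, lies in $Y\cup Z$ or has been chosen before is at most $1900\eta$, which is smaller. Hence we can choose new distinct vertices $y_1,\dots,y_t$ such that
\[
\{y_1,\dots,y_t\},\ \{x_1,y_1\},\ \dots,\ \{x_t,y_t\}
\]
all have the first property. Add these $t+1$ sets to $\mathcal Q$.

For each $i\in[t]$, these sets have $\{y_1,\dots,y_t,x_i\}$ as a system of distinct representatives: the first takes $y_i$, the set $\{x_i,y_i\}$ takes $x_i$, and every other $\{x_l,y_l\}$ takes $y_l$. Let $O$ consist of $Y$ and all the vertices $y_i$. The second property follows from Lemma~\ref{lem:template}.
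\end{proof}

During the embedding, call a vertex of $G$ \emph{free} if it is unused and lies neither in $O$ nor in a reserve.

\subsubsection*{Embedding one piece}
Fix a homomorphism $h\colon V(H)\to[k]$, so that $h(x)<h(y)$ whenever $x\to y$. Let $S$ be a set of at most $\beta n$ vertices such that the components of $H-S$, which we call \emph{pieces}, have order at most $\beta n$. Let $D:=M^k$, and measure distances in the underlying graph of $H$. A vertex is \emph{inner} if its distance from $S$ exceeds $D$, and \emph{deep} if it exceeds $D+1$. At most $\sqrt\beta n$ vertices are not deep.

Before it is embedded, a vertex $x$ of $H$ is assigned to a cluster and given a \emph{target} of at least $\rho m$ vertices in that cluster. If $x$ is not inner, its target is the reserve. Fix $F^*\in\cC$, and assign each $x$ at distance at most $1$ from $S$ to the cluster $F^*_{h(x)}$.

To \emph{place a piece $P$ on} a tuple $F\in\cC$, choose a walk $F^*=F^1,F^2,\dots,F^D=F$ in $\cC$, with repetitions allowed. Assign each $x\in P$ at distance $t\le D$ from $S$ to $F^t_{h(x)}$. Assign each inner $x\in P$ to $F_{h(x)}$, with a target of currently free vertices. Consecutive tuples differ in at most one coordinate, and the ends of an edge have different values of $h$. So every edge of $H$ is assigned to an edge of $R$ with the same orientation. This remains true under two variations:
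\begin{itemize}
\item some deep vertices are left unassigned and unembedded;
\item if $F$ lies in $N_R^+(V)$ for a cluster $V$, the deep sources of $P$ are assigned to $V$; or likewise with $N_R^-(V)$ and the deep sinks.
\end{itemize}

Assigned vertices are embedded greedily. For each assigned but unembedded vertex with $t$ embedded neighbours, we maintain at least $(d/2)^t\rho m$ \emph{candidates}: vertices of its target that are correctly joined to the images of these neighbours. By regularity, all but at most $\Delta\zeta m$ candidates for the next vertex preserve this condition. At most $\sqrt\beta n$ candidates have been used, since reserves only receive vertices that are not inner, and other targets were free when the current piece was placed. As $(d/2)^\Delta\rho m>\Delta\zeta m+\sqrt\beta n$, the embedding never fails. We begin by embedding $S$ in this way.

\subsubsection*{Serving requests}
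Call a piece \emph{$+$-rich} if at least a $\gamma/2$ proportion of its vertices are deep sources, and define \emph{$-$-rich} with sinks. For each sign $\sigma$, the $\sigma$-rich pieces have total order at least $\gamma n/3$.

Let $\lambda\in\{\mu,\rho\}$. A \emph{$\lambda$-request} consists of a set $Q\subseteq V(G)$, a sign $\sigma$, and a set $W\subseteq N^\sigma(Q)$ of free vertices that has at least $\lambda^{1/3}m$ vertices in each of at least $2\eta M$ clusters.

\begin{claim}\label{cl:serve}
Suppose that we are given at most $400\lambda n$ $\lambda$-requests and, for each sign $\sigma$, unembedded $\sigma$-rich pieces of total order at least $\lambda^{1/2}n$. Then we can embed some of these pieces, of total order at most $\lambda^{1/2}n$, except for one vertex for each request, called its \emph{slot}. The slots are pairwise non-adjacent, and mapping a slot to any vertex of its set $Q$ respects all its edges. All embedded inner vertices go into the sets $W$.
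\end{claim}

\begin{proof}
For each request in turn, use \eqref{eq:C} to choose $F\in\cC$ such that $W$ has at least $\lambda^{1/3}m$ vertices in each cluster of $F$. In doing so, avoid the clusters that have already been chosen at least $\lambda^{1/2}m$ times. This is possible because there are at most $400\lambda^{1/2}kn/m\le\eta M$ of them. Group the requests according to the pair $(\sigma,F)$.

Let $K:=2(\Delta^2+1)/\gamma$. A $+$-rich piece $P$ has at least $|P|/K$ deep sources at pairwise distance at least $3$, and likewise for sinks. So a group of $g$ requests can be given such slots in $\sigma$-rich pieces of total order at most $Kg+\beta n$. Altogether we need total order at most $400K\lambda n+2M^k\beta n<\lambda^{1/2}n$, so the supply suffices.

Place the pieces of each group on its tuple $F$. The neighbours of a slot are inner, and are adjacent to no other slot. Take their targets inside the set $W$ of that request. For the other inner vertices, use the set $W$ of any request in the group. Each cluster receives at most $2K\lambda^{1/2}m+2M^k\beta n\le\lambda^{1/3}m/2$ inner vertices, so targets of size $\rho m$ are always available.
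\end{proof}

We now embed $H$ in four steps.

\subsubsection*{Step 1: the absorber}
For $Q\in\mathcal Q$, take the sign $\sigma$ from Claim~\ref{cl:absorb} and let $W$ be the set of free vertices in $N^\sigma(Q)\setminus(Z\cup V_0)$. Then $|W|>3\eta n$, so $W$ has at least $\eta m$ vertices in each of at least $2\eta M$ clusters. Apply Claim~\ref{cl:serve} with $\lambda=\mu$, and leave the $|O|+q$ slots unembedded until the end.

Let $u$ denote the total order of the pieces that have not yet been placed. Counting unused vertices shows that, whenever these slots are the only other unembedded vertices,
\begin{equation}\label{eq:count}
u=\#\{\text{free vertices outside }Z\}+\#\{\text{unused vertices of }Z\}-q.
\end{equation}

\subsubsection*{Step 2: most of the pieces}
For each sign $\sigma$, set aside unplaced $\sigma$-rich pieces of total order between $\rho^{1/2}n$ and $2\rho^{1/2}n$. Let $c_i'$ be the number of free vertices in $V_i\setminus Z$ minus $2\rho m$, or $0$ if this is negative. At most $\sqrt\beta n$ vertices of $Z$ have been used, so by \eqref{eq:count} the other unplaced pieces have total order at least $\sum_ic_i'$. Choose a family $\cP$ of them whose total order $N$ satisfies $\sum_ic_i'-\beta n\le N\le\sum_ic_i'$, and choose $0\le c_i\le c_i'$ with $\sum_ic_i=N$. Since $N\ge(1-2\mu^{1/2})n$, the family $\cP$ contains at least $\gamma n/2$ deep sources and at least $\gamma n/2$ deep sinks.

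A \emph{plan} consists of a sign $\sigma$, a cluster $V$ and a tuple $F\in\cC$ in $N_R^\sigma(V)$. A piece follows the plan if it is placed on $F$, with its deep sources (if $\sigma=+$) or deep sinks (if $\sigma=-$) assigned to $V$. Let $L_i$ be the number of inner vertices assigned to $V_i$ when all pieces of $\cP$ follow the plan.

\begin{claim}
There is a probability distribution on plans with $\EE L_i\le c_i$ for all $i\in[M]$.
\end{claim}

\begin{proof}
By linear programming duality, it suffices to find, for any weights $w_1,\dots,w_M\ge0$, a plan with $\sum_iw_iL_i\le\sum_iw_ic_i$. As $\sum_iL_i\le N=\sum_ic_i$, we may subtract the least weight and assume that some cluster $V$ has weight $0$. Let $\theta$ be the largest weight among the $\lceil3\eta M\rceil$ lightest clusters. At least $2\eta M$ of these are adjacent to $V$, so at least $\eta M$ of them lie in $N_R^\sigma(V)$ for some $\sigma$. By \eqref{eq:C} they contain some $F\in\cC$. For this plan,
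\[
\sum_iw_iL_i\le\theta(N-\gamma n/2)\le\theta(N-3\eta Mm)\le\sum_iw_ic_i.\qedhere
\]
\end{proof}

Choose a plan for each piece of $\cP$ independently from this distribution. The number of inner vertices assigned to $V_i$ has mean at most $c_i$ and variance at most $\beta n^2$. By Chebyshev's inequality, there is an outcome in which this number is at most $c_i+\rho m$ for every $i$, and is $0$ whenever $c_i=0$. So we can embed all the pieces of $\cP$, taking the free vertices of $V_i\setminus Z$ as targets. Afterwards at most $(2\rho+\zeta+\beta)n\le3\rho n$ free vertices remain outside $Z$.

\subsubsection*{Step 3: the leftover vertices}
Since $|Z\cap V_i|\le3\mu m$ for all $i\in[M]$,
\begin{equation}\label{eq:Z}
\text{any $q/2$ vertices of $Z$ include $\rho^{1/3}m$ vertices in each of at least $M/7$ clusters.}
\end{equation}
So far the only used vertices of $Z$ lie in the reserves, which contain at most $2\rho n$ vertices in total. Each free vertex $x\notin Z$ therefore has, for some sign $\sigma$, a set $W$ of at least $q/2$ free vertices in $N^\sigma(x)\cap Z$. By \eqref{eq:Z}, this is a $\rho$-request with $Q=\{x\}$. Apply Claim~\ref{cl:serve} to these requests and the pieces that were set aside, and map each new slot to its vertex $x$. Now no free vertex lies outside $Z$.

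\subsubsection*{Step 4: completing the embedding}
By \eqref{eq:count}, the set $Z$ has $u+q$ unused vertices, so at least $q/2$ free ones. By \eqref{eq:Z} and \eqref{eq:C}, we can place any remaining piece on a tuple of $\cC$ with targets in $Z$, and embed it. Repeat this until $u=0$. The unused vertices of $G$ then form a set $O\cup Z'$ with $Z'\subseteq Z$ and $|Z'|=q$. By Claim~\ref{cl:absorb}, we can map the slots from Step~1 bijectively onto this set, each to a vertex of its own set $Q$. This completes the embedding of $H$. \qed

\subsection{Proof of Theorem~\ref{thm:cycle}}
The second part follows from Example~\ref{ex:random}. For the first, divide an $n$-cycle into intervals of $k+1$ or $k+2$ vertices, and label each interval $1,2,\dots$ in order. Vertices at distance at most $k$ receive different labels. Orient each edge of the $k$th power towards the larger label. The result is acyclic, has height at most $k+2$ and maximum degree $2k$, and is $o(1)$-separable. The first vertex of each interval is a source and the last is a sink. Apply Theorem~\ref{thm:band} with $\ep/2$, $k+2$ and $\gamma=1/(k+2)$. Its degree condition holds for large $k$, since $2^{-(1+\ep)k}\le\gamma2^{-(1+\ep/2)(k+2)}$. \qed

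\section{Concluding remarks and open questions}\label{sec:end}

We have determined the exponent of the degree threshold in the oriented analogs of the P\'osa--Seymour conjecture and the bandwidth theorem. We have not determined it for perfect $\vec T_k$-tilings. By~\cite{DLMT}, that problem is equivalent to finding the exponent of $\rr k$. In graphs, perfect $K_{k+1}$-tilings and $k$th powers of Hamilton cycles have the same threshold. Theorem~\ref{thm:cycle} shows that the corresponding thresholds in oriented graphs have the same exponent if and only if $\rr k=2^{k-o(k)}$.

Our proof does not apply to powers of directed paths and cycles, which have no homomorphism to a transitive tournament of bounded order. There a tuple can only move by losing its first vertex and gaining a new last one, whereas we replace blocks in every position.

\begin{question}
Does $\delta^0(G)\ge(1/2-2^{-k-o(k)})n$ force the $k$th power of a directed Hamilton cycle in every large oriented graph $G$?
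\end{question}

Example~\ref{ex:random} applies to the directed power too, since any $k$ consecutive vertices of it form a transitive tournament. It improves the term $4\cdot2^{-k/5}$ in the construction of~\cite{DHLMPT} to $2^{-k+O(\sqrt{k\log k})}$, so a positive answer would be sharp.

Finally, we have not tried to optimize the lower order terms.

\begin{question}
Does Theorem~\ref{thm:comp} hold with $k^{O(1)}2^k$ in place of $2^{(1+\ep)k}$?
\end{question}

\end{document}
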